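\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\setenumerate[0]{label=(\alph*)}
\newcommand{\gap}{\vspace{0.1in}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Lip}{\mathrm{Lip}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Existence of Exact Penalties for Generalized Nash Equilibrium Problems:\\
An Index Criterion and an Undecidability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

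\begin{document}
\maketitle

\begin{abstract}
\noindent An exact penalization turns a generalized Nash equilibrium problem into a standard Nash game with the same equilibria. Existing results give sufficient conditions for a prescribed residual function to be exact. This paper asks when an exact residual exists at all, among those that keep the players' problems continuous and convex. For shared constraints there is a dichotomy: either one residual is exact for all objective functions, or no residual is exact for any. Finitely many computable fixed point indices decide between the two cases; in the basic situation, the criterion is that the feasible set has Euler characteristic one. The dichotomy holds under regularity and dimension conditions that are met, for example, by games with at least four players and polynomial constraints that are strictly convex in each player's variable. For non-shared constraints, no computable criterion is possible. The existence of an exact residual is undecidable, already for two players with linear constraints, and even when every game with the given constraints is known to have an equilibrium.
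\end{abstract}

\section{Introduction}

In a generalized Nash equilibrium problem (GNEP), both the cost and the feasible strategies of each player depend on what the other players do. The model goes back to Debreu \cite{Debreu} and Arrow and Debreu \cite{ArrowDebreu}; see \cite{FKsurvey} for its theory and applications. A basic way to handle the coupled constraints is to move them into the objectives, by means of a residual function multiplied by a parameter. This yields a standard Nash equilibrium problem (NEP). The penalization is {\sl exact} if the two games have the same equilibria for all large values of the parameter.

\gap

For one optimization problem with a Lipschitz objective, the distance to the feasible set is always an exact penalty \cite[Proposition~2.4.3]{Clarke}. For games, the subject was developed in \cite{FP06,FKpenalty,FL11,Fukushima,KS16}. The recurring difficulty is that the penalized game may have infeasible equilibria, which are usually excluded by a constraint qualification imposed at infeasible points. Ba and Pang \cite{BaPang} take as their main question the conditions under which a GNEP can be exactly penalized. They give sufficient conditions based on strong descent, error bounds and Slater points. They also show that the choice of residual matters, since the $\ell_1$ residual can fail where the $\ell_2$ residual succeeds. More recently, Lefebvre, Salas and Schmidt \cite{LSS} have reduced classes of GNEPs to NEPs by adding a player, and Reulke, Touati and El-Azouzi \cite{RTE} have studied possibly infeasible limits of penalized equilibria as a solution concept.

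\gap

These works analyze particular constructions. When such a construction fails, they leave open whether a better residual would succeed. We address this question for the class of all continuous residuals that are convex in each player's own variable, keeping the players and their private strategy sets unchanged. There are two main results.

The first, Theorem~\ref{th:shared}, is a necessary and sufficient condition for shared constraints that are convex in each player's variable, but not necessarily jointly convex. Consider the set of strategy tuples from which no single player can restore feasibility. Each connected component of this set that stays away from the feasible set carries an integer. If one of these integers is nonzero, then every residual fails for every objective. If they all vanish, then one residual is exact for all objectives as soon as the parameter exceeds their Lipschitz constant. The integers are computable, and they are tied to the Euler characteristic of the feasible set (Corollary~\ref{co:euler}).

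The second, Theorem~\ref{th:undecidable}, shows that non-shared constraints admit no comparable result. No algorithm decides whether a two-player GNEP with linear constraints and convex quadratic costs has an exact penalization. Thus every checkable sufficient condition, present or future, misses some games that can be exactly penalized.

\gap

The proofs are topological. The removal of fixed points of total index zero is a classical idea of Hopf and O'Neill \cite{ONeill}. It does not apply directly to games, because a best response cannot depend on the player's own strategy. In finite games it fails \cite{HH}, and it is recovered by adding duplicate strategies \cite{GW,GLP}. The main new step here, Lemma~\ref{lm:blind}, removes the dependence on one's own strategy without adding anything to the game. The topology of shared player-convex feasible sets was used by Jordan and Kamgarpour \cite{JK} to study existence of equilibria. Our second theorem is a reduction from the extension problem for maps into a sphere, which was proved undecidable by \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek and Wagner \cite{CKMVW}. Franek and Kr\v{c}\'al \cite{FranekKrcal} used the same source of undecidability for robust solvability of equations.

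\section{Preliminary Discussion and Review} \label{sec:prelim}

We first fix the model, then recall the tools to be used, and finally give a sufficient condition on which all our constructions rest.

\subsection{The GNEP}

There are $N\ge2$ players. Player $\nu\in[N]$ has a private strategy set $C^\nu\subset\re^{n_\nu}$, which is compact and convex with nonempty interior. We write $C\triangleq\prod_\nu C^\nu$, $C^{-\nu}\triangleq\prod_{\mu\ne\nu}C^\mu$, $n\triangleq\sum_\nu n_\nu$ and $n_{-\nu}\triangleq n-n_\nu$. Given $x^{-\nu}$, player $\nu$ solves
\[
\operatornamewithlimits{minimize}_{x^\nu}\ \theta_\nu(x^\nu,x^{-\nu})\qquad\text{subject to}\quad x^\nu\in X^\nu(x^{-\nu})\subseteq C^\nu .
\]
The multifunction $X^\nu$ has a closed graph and convex, possibly empty, values. Its domain is the compact set $A^\nu\triangleq\{x^{-\nu}\in C^{-\nu}\mid X^\nu(x^{-\nu})\neq\emptyset\}$. A tuple $x$ is {\sl feasible} if $x^\nu\in X^\nu(x^{-\nu})$ for all $\nu$, and we assume that feasible tuples exist. An equilibrium of the GNEP $(C,X;\theta)$ is a tuple that solves all players' problems. The constraints are {\sl shared} if all the graphs equal one set $D\subseteq C$. In that case we write $(C,D;\theta)$ and call the sets $X^\nu(x^{-\nu})$ the {\sl slices} of $D$.

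A {\sl player-convex family} is a tuple $p=(p_\nu)$ of continuous functions on $C$ such that $p_\nu$ is convex in $x^\nu$. An {\sl objective} is a player-convex family $\theta$ for which all functions $\theta_\nu(\bullet,x^{-\nu})$ have a common Lipschitz constant $\Lip_\theta$. A {\sl residual} is a player-convex family $r$ such that
\[
r_\nu(x)\ge0,\qquad\text{with equality if and only if } x^\nu\in X^\nu(x^{-\nu}).
\]
Continuity and convexity ensure that the penalized NEP $(C;\theta+\rho r)$ is a convex game and has an equilibrium. The $\ell_q$ residuals of \cite{BaPang} have these properties when the inequalities are convex, and the equations affine, in the player's own variable. We allow the $r_\nu$ to differ even when the constraints are shared.

Following \cite{BaPang}, a residual $r$ is {\sl exact for $\theta$} if the NEP $(C;\theta+\rho r)$ and the GNEP $(C,X;\theta)$ have the same equilibria for all sufficiently large $\rho$. We call $r$ {\sl universally exact} if this holds for every objective $\theta$ and every $\rho>\Lip_\theta$.

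\gap

{\bf A road map.} Section~\ref{sec:example} shows the possible behaviors on one bilinear constraint. Section~\ref{sec:shared} proves the criterion for shared constraints. Section~\ref{sec:nonshared}, which is independent of those two sections, proves the undecidability theorem.

\subsection{Relevant concepts}

Norms are Euclidean unless indicated, and $\Pi_S$ is the projection onto a closed convex set $S$. Continuity of multifunctions refers to the Hausdorff metric. For $V\subseteq C$, we write $\partial V$ for the boundary relative to $C$, and $\bd V$ for the boundary in $\re^n$.

If $T:C\to C$ is continuous, $V$ is open in $C$, and $T$ has no fixed point on $\partial V$, then the {\sl fixed point index} $\ind(T,V)$ is defined \cite{GD}. It is additive in $V$, invariant under homotopies without fixed points on $\partial V$, and zero if $V$ contains no fixed point. Moreover, $\ind(T,C)=1$. For fixed points in $\inte C$ it agrees with the Brouwer degree of $\mathrm{id}-T$. We also use Borsuk's homotopy extension theorem: a map from a closed subset of a metric space into $\re^k\setminus\{0\}$ extends to the whole space if it is homotopic to a map that does.

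For shared constraints, the {\sl dead zone} is
\[
Z\triangleq\{x\in C\mid x^{-\nu}\notin A^\nu\text{ for all }\nu\in[N]\}.
\]
It is open in $C$ and disjoint from $D$. A connected component $Z_0$ of $Z$ is {\sl detached} if $D\cap\cl Z_0=\emptyset$. Then $\partial Z_0$ meets neither $Z$ nor $D$. We shall assume:
\begin{description}
\item[(A1)] Each $X^\nu$ is continuous on its domain $A^\nu$.
\end{description}
This is the continuity assumption of \cite{Debreu}, without the requirement of nonempty values. Dugundji's extension theorem \cite{GD}, applied to support functions, extends $X^\nu$ from $A^\nu$ to a continuous multifunction $\wt X^\nu$ on $C^{-\nu}$ whose values are nonempty compact convex subsets of $C^\nu$.

A {\sl selection map} is a map $f(x)=(f^\nu(x^{-\nu}))_\nu$, where $f^\nu:C^{-\nu}\to C^\nu$ is continuous and $f^\nu(a)\in X^\nu(a)$ for $a\in A^\nu$. For example, fix $c^\nu\in\inte C^\nu$ and let
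\begin{equation}\label{eq:selection}
f^\nu(a)=(1-t)\,\Pi_{\wt X^\nu(a)}(c^\nu)+t\,c^\nu,\qquad t=\min\{1,\dist(a;A^\nu)\}.
\end{equation}
This selection map sends $Z$ into $\inte C$. Because the constraints are shared, {\sl every fixed point of a selection map outside $Z$ belongs to $D$}. Selection maps form a convex set. Hence, for a detached component $Z_0$, the integer
\[
\ind(Z_0)\triangleq\ind(f,Z_0)
\]
is well defined and does not depend on $f$.

\subsection{Exact penalization by extension}

The following consequence of Clarke's principle applies to shared and non-shared constraints alike.

\begin{proposition}\label{pr:extension}
Let each $Y^\nu$ be a continuous multifunction on $C^{-\nu}$ whose values are nonempty compact convex subsets of $C^\nu$, and which equals $X^\nu$ on $A^\nu$. Suppose that every $x$ with $x^\nu\in Y^\nu(x^{-\nu})$ for all $\nu$ is feasible. Then
\[
r_\nu(x)\triangleq\dist(x^\nu;Y^\nu(x^{-\nu}))+\dist(x^{-\nu};A^\nu)
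\]
defines a universally exact residual.
\end{proposition}

\begin{proof}
Clearly $r$ is a residual, and its second term does not involve $x^\nu$. Let $\rho>\Lip_\theta$. If $x^\nu\notin Y^\nu(x^{-\nu})$, projecting $x^\nu$ onto this set strictly lowers $\theta_\nu+\rho r_\nu$. So the equilibria of the penalized NEP are those of the GNEP $(C,Y;\theta)$. These are feasible by assumption, and at a feasible tuple the players face the same problems under $X$ and $Y$.
\end{proof}

\section{An Illustrative Example} \label{sec:example}

\begin{example}
Let $N=2$, $n_1=n_2=3$ and $D=\{x\in C\mid\langle x^1,x^2\rangle\ge1\}$. Only the private sets will vary. In each case they are strictly convex, so (A1) holds by Lemma~\ref{lm:regular} below. Also, in each case the usual residual $(1-\langle x^1,x^2\rangle)^+$ fails, since for $\theta=0$ the origin is an infeasible equilibrium for every $\rho$.
\end{example}

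(a) {\bf An explicit exact residual.} Let $C^1=C^2$ be the unit ball, so that $D=\{(y,y)\mid\|y\|=1\}$. The dead zone is the product of the open balls, and it is not detached. For a unit vector $e$, Proposition~\ref{pr:extension} applies with $Y^1(x^2)=\{x^2+(1-\|x^2\|)e\}$ and $Y^2(x^1)=\{x^1\}$.

\gap

(b) {\bf No residual is exact for any objective.} Let $C^1=C^2$ be the ball of radius $R>1$. Now $D$ is connected and has a Slater point. The dead zone is the product of two open balls of radius $1/R$, and it is detached. The selection map $f^\nu(a)=Ra/\max\{\|a\|,1/R\}$ equals $R^2(x^2,x^1)$ on $Z$. Hence $\ind(Z)$ is the sign of $(1-R^4)^3$, namely $-1$. The claim follows from Theorem~\ref{th:shared}(a).

\gap

(c) {\bf Infeasible equilibria can cancel.} Let $C^2$ be the unit ball. For $p(t)=t(t+\frac13)(\frac12-t)$ and small $\eta>0$, let
\[
C^1=\{y\mid\|y\|\le2,\ \|y\|^2+\eta\,p(y_3)\le1\}.
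\]
The dead zone is convex. A point of $D\cap\cl Z$ would have the form $(y,y)$, where $\|y\|=1$ and $y$ is an outer normal to $C^1$ at $y$. This is impossible, because the roots of $p$ are simple and differ from $\pm1$. The set $D$ deformation retracts onto the graph of a selection over $A^2=\{y\in C^1\mid\|y\|\ge1\}$. The latter set is the disjoint union of a thickened band and a thickened cap. So $D$ is disconnected and has a noncontractible component, but its Euler characteristic is $0+1=1$. By Corollary~\ref{co:euler}, a universally exact residual exists. \hfill$\Box$

\section{Main Results for the GNEP $(C,D;\theta)$} \label{sec:shared}

Besides (A1), we use one condition at the points where the dead zone touches $D$.
\begin{description}
\item[(A2)] If $x\in D\cap\cl Z$, then $X^\nu(x^{-\nu})=\{x^\nu\}$ for all $\nu$.
\end{description}
Both conditions hold for inequalities that are strictly convex in each player's variable; see Lemma~\ref{lm:regular}. A related singleton condition is used in \cite{RTE} for a different purpose.

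Condition (A1) is unavoidable if all objectives are to be covered. Indeed, if it fails, there are $a_k\to a$ in $A^\nu$ and $y\in X^\nu(a)$ whose distances to the sets $X^\nu(a_k)$ are bounded away from zero. Take $\theta_\nu=\|x^\nu-y\|$ and all other costs zero. The tuples $(\Pi_{X^\nu(a_k)}(y),a_k)$ are equilibria of the GNEP but their limit points are not, whereas the equilibrium set of a penalized NEP is closed.

\begin{theorem}\label{th:shared}
Let the shared constraint set $D$ satisfy (A1).
\begin{enumerate}
\item Suppose that a detached component $Z_0$ has nonzero index. Then for every residual $r$, every objective $\theta$, and all sufficiently large $\rho$, the NEP $(C;\theta+\rho r)$ has an equilibrium in $\cl Z_0$. In particular, no residual is exact for any objective.
\item Suppose that $C$ and $D$ are semialgebraic, that (A2) holds, and that $n_{-\nu}\ge3$ for all $\nu$. If every detached component has index zero, then a universally exact residual exists.
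\end{enumerate}
\end{theorem}

Thus, under the hypotheses of (b), a GNEP $(C,D;\theta)$ has an exact penalization if and only if all detached components have index zero, whatever $\theta$ may be. The dimension condition is automatic when $N\ge4$.

\begin{proof}[Proof of part (a)]
Let $f$ be a selection map. For $\varepsilon>0$, let $b^\nu(x^{-\nu})$ be the unique minimizer over $x^\nu\in C^\nu$ of $r_\nu+\theta_\nu/\rho+\varepsilon\|x^\nu\|^2$. The map $b=(b^\nu)_\nu$ is continuous. We claim that if $\varepsilon$ and $1/\rho$ are below some threshold, then $(1-t)f+tb$ has no fixed point on $\partial Z_0$ for any $t\in[0,1]$.

Otherwise, passing to the limit gives $x\in\partial Z_0$, $t\in[0,1]$ and $y\in C$ such that $x=(1-t)f(x)+ty$ and each $y^\nu$ minimizes $r_\nu(\bullet,x^{-\nu})$. Since $x\notin Z$, some slice $X^\nu(x^{-\nu})$ is nonempty. This slice contains both $y^\nu$ and $f^\nu(x^{-\nu})$, and hence $x^\nu$. So $x\in D$, which contradicts detachment.

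It follows that $\ind(b,Z_0)=\ind(Z_0)\ne0$, so $b$ has a fixed point in $Z_0$. Letting $\varepsilon\downarrow0$ with $\rho$ fixed yields an equilibrium of the NEP in $\cl Z_0$.
\end{proof}

\subsection{Cancellation of infeasible equilibria}

Throughout this subsection, the assumptions of Theorem~\ref{th:shared}(b) are in force and $f$ is the selection map \eqref{eq:selection}. Call a continuous map $h:C\to C$ {\sl good} if it has no fixed point in $Z$ and
\[
h^\nu(x)=f^\nu(x^{-\nu})\qquad\text{whenever }x^{-\nu}\in A^\nu .
\]
All fixed points of a good map lie in $D$. Unlike a best response, $h^\nu$ may depend on $x^\nu$. We first construct a good map, then remove this dependence, and finally enlarge the result to a multifunction as required in Proposition~\ref{pr:extension}.

\begin{lemma}\label{lm:hopf}
If every detached component has index zero, then a good map exists.
\end{lemma}

\begin{proof}
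We follow the usual proof of Hopf's extension theorem, with extra care near $D$. Let $B\triangleq(C\setminus Z)\cup\bd C$ and $v(x)\triangleq f(x)-x$. Then $v\ne0$ on $B\setminus D$. By the semialgebraic triangulation theorem \cite[Theorem~9.2.1]{BCR}, $C$ has a finite triangulation in which $B$ and $D$ are subcomplexes. After a barycentric subdivision, each simplex meets $D$ in a face or not at all. We shall extend $v$ from $B\setminus D$ to a continuous map $w:C\setminus D\to\re^n\setminus\{0\}$.

Treat the simplices $\sigma\not\subseteq B$ in order of increasing dimension, and write $\dot\sigma$ for the union of the proper faces of $\sigma$. If $\sigma$ meets $D$, then $\dot\sigma\setminus D$ deformation retracts onto the face opposite to $\sigma\cap D$, so it is contractible. By Borsuk's theorem, $w$ extends from $\dot\sigma\setminus D$ to $\sigma\setminus D$. If $\sigma$ misses $D$ and $\dim\sigma<n$, then $w$ extends because $\re^n\setminus\{0\}$ is $(n-2)$-connected. There remain the $n$-simplices that miss $D$. For these, $w$ extends if its degree on $\dot\sigma$ is zero. We adjust $w$ on the $(n-1)$-skeleton to achieve this before filling in any $n$-simplex.

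Fix a component $Z_0$, and let $U\triangleq Z_0\cap\inte C$. This set is open, connected, and dense in $Z_0$. Form the graph whose nodes are the $n$-simplices with interior in $U$, two nodes being adjacent if they share an $(n-1)$-face whose relative interior lies in $U$. The graph is connected, because removing the $(n-2)$-skeleton does not disconnect $U$. Choose a spanning tree. If $Z_0$ is not detached, choose as its root a simplex that meets $D$; otherwise choose any root.

Visit the other nodes in order of decreasing distance from the root. If the current simplex $\sigma$ misses $D$, change $w$ inside the face that $\sigma$ shares with its parent so that the degree on $\dot\sigma$ becomes zero. This affects only $\sigma$ and its parent. At the end, only the root can be obstructed, and only when $Z_0$ is detached. In that case $w=v$ on $\bd U$. By additivity, the degree at the root is $\pm\deg(v,U,0)=\pm\ind(Z_0)=0$. This completes the construction of $w$.

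Now define $h\triangleq f$ on $D$, and for $x\in C\setminus D$ let
\[
h(x)\triangleq\Pi_C\big(x+t(x)w(x)\big),\qquad t(x)\triangleq\min\left\{1,\ \frac{\|v(x)\|+\dist(x;B)}{\|w(x)\|}\right\}>0 .
\]
Then $h=f$ on $B$, and $h$ is continuous outside $D\cap\cl Z$. At a point $\bar x\in D\cap\cl Z$, condition (A2) gives $v(\bar x)=0$. Hence $h(x)\to\bar x=h(\bar x)$ as $x\to\bar x$. Finally, $h$ has no fixed point in $Z\cap\inte C$ because $tw\ne0$ there, and none in $Z\cap\bd C$ because $f(Z)\subseteq\inte C$.
\end{proof}

The idea of the next lemma is that all but one of the $n$ scalar fixed point equations generically define a curve. If $n_{-\nu}\ge3$, a generic curve projects injectively into $C^{-\nu}$. On that curve, player $\nu$ can therefore read his own strategy from those of his rivals.

\begin{lemma}\label{lm:blind}
If a good map exists, then there is a selection map with no fixed point in $Z$.
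\end{lemma}

\begin{proof}
Convexity plays no role in this proof, so we identify each $C^\nu$ with $[-1,1]^{n_\nu}$ by a homeomorphism. Subscripts $i\in[n]$ denote scalar coordinates, and $\mu(i)$ is the player who controls $x_i$. For $J\subseteq[n]$, put $x^{[i]}\triangleq x^{-\mu(i)}$ if $i\in J$, and $x^{[i]}\triangleq x$ otherwise. Call $h$ {\sl $J$-blind} if each $h_i$ depends only on $x^{[i]}$. A good $[n]$-blind map is a selection map. It thus suffices to turn a good $J$-blind map $h$ into a good $(J\cup\{j\})$-blind map, for any $j\notin J$. Let $\nu\triangleq\mu(j)$.

\gap

{\sl Step 1: a family of good maps.} For $a\in C^{-\mu}\setminus A^\mu$, no tuple $(y,a)$ belongs to $D$. Hence
\[
m_\mu(a)\triangleq\min_{y\in C^\mu}\|h(y,a)-(y,a)\|_\infty
\]
is positive, and it is continuous in $a$. Choose a smooth function $\varepsilon_\mu>0$ on the open set $O_\mu\triangleq\re^{n_{-\mu}}\setminus A^\mu$ such that $3\varepsilon_\mu\le\min\{1,m_\mu,\dist(\bullet;A^\mu)\}$ on $C^{-\mu}\setminus A^\mu$.

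For each $i$, with $\mu=\mu(i)$, choose a smooth function $\wt h_i$ of $x^{[i]}$, defined wherever $x^{-\mu}\in O_\mu$, that differs from $(1-\varepsilon_\mu)h_i$ by at most $\varepsilon_\mu/2$ at points of $C$. Let $\alpha=(\alpha_i)$ range over the tuples of affine functions $\alpha_i(x^{[i]})$ with $|\alpha_i|<1/2$ on $C$. These tuples form an open subset of a space of finite dimension $d$. Define
\[
h^\alpha_i(x)\triangleq\begin{cases}\wt h_i(x^{[i]})+\varepsilon_\mu(x^{-\mu})\,\alpha_i(x^{[i]})&\text{if }x^{-\mu}\in O_\mu,\\ h_i(x)&\text{if }x^{-\mu}\in A^\mu.\end{cases}
\]
At points of $C$ in the first case, $|h_i^\alpha|\le1$ and $|h^\alpha_i-h_i|\le2\varepsilon_\mu$. Thus $h^\alpha$ is a continuous $J$-blind self-map of $C$. For $x\in Z$ we have $\|h^\alpha(x)-h(x)\|_\infty<\|h(x)-x\|_\infty$, so $h^\alpha$ is good.

\gap

{\sl Step 2: general position.} Let
\[
\Lambda_\alpha\triangleq\{x\in Z\mid h_i^\alpha(x)=x_i\text{ for all }i\ne j\}.
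\]
We claim that the map $x\mapsto x^{-\nu}$ is injective on $\Lambda_\alpha$ for almost every $\alpha$. Let $I\triangleq\{i\in J\mid\mu(i)=\nu\}$. Two points of $\Lambda_\alpha$ with the same image also agree in the coordinates in $I$. So consider the pairs $(x,\bar x)\in\re^n\times\re^n$ such that
\[
x\ne\bar x,\qquad x^{-\nu}=\bar x^{-\nu},\qquad x_I=\bar x_I,\qquad x^{-\mu},\bar x^{-\mu}\in O_\mu\ \text{ for all }\mu .
\]
They form an open subset of a linear space of dimension $n+n_\nu-|I|$. On this set, impose the $2n-2-|I|$ smooth equations
\[
h^\alpha_i(x)=x_i\quad(i\ne j),\qquad\qquad h_i^\alpha(\bar x)=\bar x_i\quad(i\notin I\cup\{j\}).
\]
For $i\notin I$, the argument $x^{[i]}$ contains the block $x^\nu$. Hence $x^{[i]}\ne\bar x^{[i]}$, and the values of $\alpha_i$ at these two points can be prescribed independently. The derivative of the system with respect to $\alpha$ is therefore surjective. Its solutions $(x,\bar x,\alpha)$ form a manifold of dimension
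\[
d+(n+n_\nu-|I|)-(2n-2-|I|)\,=\,d+2-n_{-\nu}\,<\,d .
\]
The projection of this manifold to the space of $\alpha$ has measure zero, which proves the claim. Fix an $\alpha$ for which injectivity holds.

\gap

{\sl Step 3: replacing one coordinate.} The set $E\triangleq\Lambda_\alpha\cup\{x\in C\mid x^{-\nu}\in A^\nu\}$ is compact. To see this, let $x$ be a limit of points of $\Lambda_\alpha$. If $x\in Z$, then $x\in\Lambda_\alpha$. Otherwise $x^{-\mu}\in A^\mu$ for some $\mu$. If $\mu=\nu$, then $x\in E$. If $\mu\neq\nu$, the equations defining $\Lambda_\alpha$ give $x^\mu=f^\mu(x^{-\mu})$ in the limit. Then $x\in D$, and again $x^{-\nu}\in A^\nu$.

The function $h_j^\alpha$ is constant on each fiber of the map $x\mapsto x^{-\nu}$ on $E$. Indeed, over $A^\nu$ it is a coordinate of $f^\nu(x^{-\nu})$, and all other fibers are single points. Since $E$ is compact, $h_j^\alpha$ descends to a continuous function on the image of $E$. By Tietze's theorem, this function extends to a continuous $g:C^{-\nu}\to[-1,1]$.

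Replace $h_j^\alpha$ by $g(x^{-\nu})$. The new map is $(J\cup\{j\})$-blind and agrees with $h^\alpha$ on $E$. Any fixed point of it in $Z$ would belong to $\Lambda_\alpha\subseteq E$, and would thus be a fixed point of $h^\alpha$. So the new map is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shared}(b)]
By the two lemmas, there is a selection map $s$ with no fixed point in $Z$. Let $S^\nu$ be the set of $a\in A^\nu$ for which $X^\nu(a)$ is a singleton. It is closed by (A1). The set
\[
G^\nu\triangleq\big\{a\in C^{-\nu}\ \big|\ (y,a)\notin\cl Z\text{ for all }y\in\conv\big(\wt X^\nu(a)\cup\{s^\nu(a)\}\big)\big\}
\]
is open in $C^{-\nu}$, and it contains $A^\nu\setminus S^\nu$ by (A2). By Urysohn's lemma, there is a continuous function $\lambda_\nu:C^{-\nu}\setminus S^\nu\to[0,1]$ that equals $1$ on $A^\nu\setminus S^\nu$ and $0$ outside $G^\nu$. Put $Y^\nu\triangleq X^\nu$ on $S^\nu$, and elsewhere put
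\[
Y^\nu(a)\triangleq(1-\lambda_\nu(a))\,s^\nu(a)+\lambda_\nu(a)\,\wt X^\nu(a).
\]
Then $Y^\nu=X^\nu$ on $A^\nu$. Also, $Y^\nu$ is continuous at points of $S^\nu$, because $s^\nu$ and $\wt X^\nu$ converge to the same singleton there.

Suppose that $x^\nu\in Y^\nu(x^{-\nu})$ for all $\nu$. If $x\in Z$, then $x^{-\nu}\notin G^\nu$ for every $\nu$, by the definition of $G^\nu$. So all $\lambda_\nu(x^{-\nu})$ vanish and $x=s(x)$, which is impossible. Hence $x^{-\nu}\in A^\nu$ for some $\nu$, and therefore $x\in D$. Proposition~\ref{pr:extension} now applies.
\end{proof}

\subsection{Shared polynomial constraints}

Let $C$ be semialgebraic, and let
\begin{equation}\label{eq:Dg}
D=\{x\in C\mid g(x)\le0\},
\end{equation}
where the components of $g$ are polynomials that are convex on $C$ in each player's variable.

\begin{lemma}\label{lm:regular}
Conditions (A1) and (A2) hold if every slice with more than one point contains a point where $g<0$. This is the case if each $g_i$ is strictly convex in each player's variable.
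\end{lemma}

\begin{proof}
If $X^\nu(a)$ is a singleton, then continuity at $a$ follows from the closed graph. Otherwise $X^\nu(a)$ has a Slater point. Such points are dense in $X^\nu(a)$ and remain feasible near $a$. So $X^\nu$ is continuous at $a$, and no tuple $(y,a)$ lies in $\cl Z$. For the last assertion, take the midpoint of two points of the slice.
\end{proof}

When the whole dead zone stays away from $D$, the indices add up to an invariant of $D$ alone. We write $\chi$ for the Euler characteristic.

\begin{corollary}\label{co:euler}
Let $D$ be given by \eqref{eq:Dg}, and suppose that (A1) holds and $D\cap\cl Z=\emptyset$. Then
\[
\sum_{Z_0}\ind(Z_0)=1-\chi(D),
\]
where the sum runs over the components of $Z$. If $\chi(D)\ne1$, then no residual is exact for any objective. If $\chi(D)=1$, $Z$ is connected, and $n_{-\nu}\ge3$ for all $\nu$, then a universally exact residual exists.
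\end{corollary}

\begin{proof}
The function $\psi\triangleq\|\max(g,0)\|^2$ is convex in each $x^\nu$ and has a Lipschitz gradient on $C$. For $\tau>0$, let $T_\tau(x)\triangleq\Pi_C(x-\tau\nabla\psi(x))$. At a fixed point of $T_\tau$, each $x^\nu$ minimizes $\psi(\bullet,x^{-\nu})$. Hence all fixed points lie in $D\cup Z$. For $x\in\partial Z_0$, choose $\nu$ with $x^{-\nu}\in A^\nu$. Then
\[
\langle\nabla_{x^\nu}\psi(x),f^\nu(x^{-\nu})-x^\nu\rangle\le-\psi(x)<0,\qquad
\langle\nabla_{x^\nu}\psi(x),T_\tau^\nu(x)-x^\nu\rangle\le0 .
\]
So no convex combination of $f$ and $T_\tau$ fixes $x$, and $\ind(Z_0)=\ind(T_\tau,Z_0)$.

For small $\varepsilon>0$, the compact semialgebraic set $S\triangleq\{x\in C\mid\psi(x)\le\varepsilon\}$ misses $\cl Z$ and is homotopy equivalent to $D$ \cite[Section~9.3]{BCR}. For small $\tau$, the map $T_\tau$ strictly decreases $\psi$ except at its fixed points. It therefore maps $S$ into $V\triangleq\{x\in C\mid\psi(x)<\varepsilon\}$. Letting $\tau\downarrow0$ shows that it is homotopic to the identity as a self-map of $S$. By the Lefschetz--Hopf theorem \cite{GD}, $\ind(T_\tau,V)=\chi(S)=\chi(D)$. Additivity gives the formula, and Theorem~\ref{th:shared} gives the rest.
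\end{proof}

The proof also shows that $\ind(Z_0)$ is a signed count of the infeasible stationary points of $\psi$ in $Z_0$. For jointly convex $g$ there are none, in agreement with the positive results of \cite{BaPang}. In general, the criterion can be checked by a finite computation.

\begin{proposition}\label{pr:computable}
If $C$ and $D$ are semialgebraic sets defined over the rationals, then (A1) and (A2) are decidable. When (A1) holds, the detached components and their indices are computable.
\end{proposition}

\begin{proof}
First-order sentences over $\re$ are decidable, and the components of a semialgebraic set are computable \cite{BPR}. This settles everything except the index of a detached component $Z_0$. Enumerate the polynomial maps $T$ with rational coefficients until one is found with the following decidable properties: $T(C)\subset\inte C$; $\det(I-DT)\neq0$ at all fixed points in $C$; and every $x\in\partial Z_0$ has a player $\nu$ with $x^{-\nu}\in A^\nu$ and
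\[
\langle T^\nu(x)-x^\nu,\ \Pi_{X^\nu(x^{-\nu})}(x^\nu)-x^\nu\rangle>0 .
\]
With $f$ in place of $T$, this inner product is at least $\dist(x;D)^2$, which is bounded away from zero on $\partial Z_0$. So the search terminates, by the theorems of Weierstrass and Sard. For the same reason, no convex combination of $f$ and $T$ has a fixed point on $\partial Z_0$. Hence $\ind(Z_0)$ is the sum of the signs of $\det(I-DT)$ over the finitely many fixed points of $T$ in $Z_0$.
\end{proof}

\section{Non-Shared Linear Constraints} \label{sec:nonshared}

A {\sl linear system} is a pair $(C,X)$ in which the sets $C^\nu$ and the graphs of the $X^\nu$ are rational polytopes. Each $X^\nu$ is then continuous on its domain \cite{WalkupWets}. Call the system {\sl solvable} if the GNEP $(C,X;\theta)$ has an equilibrium for every objective $\theta$. Solvability is clearly necessary for a universally exact residual to exist.

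\begin{theorem}\label{th:undecidable}
Each of the following questions is algorithmically undecidable for two-player linear systems, and remains so when the system is promised to be solvable.
\begin{enumerate}
\item Given also a rational convex quadratic objective $\theta$, is some residual exact for $\theta$?
\item Does a universally exact residual exist?
\item Is there a player-convex family $p$, not required to be a residual, such that the NEP $(C;\theta+p)$ and the GNEP $(C,X;\theta)$ have the same equilibria whenever $\Lip_\theta<1$?
\end{enumerate}
\end{theorem}

Question (c) depends only on the equilibrium sets of the games. So the theorem is not an artifact of the definition of a residual.

We use two published results. There is a triangulation of the $2$-sphere for which the following problem is undecidable: given finite simplicial complexes $L_0\subseteq M_0$ with $\dim M_0=4$ and a simplicial map $\varphi$ from $L_0$ to the sphere, does $\varphi$ extend continuously to $M_0$? This is \cite[Theorem~1.1(a)]{CKMVW} with $k=2$. The same problem is decidable when $\dim M_0\le3$ \cite{CKMVW2}.

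By Steinitz's theorem \cite{Ziegler}, we may realize the triangulated sphere as the boundary of a rational polytope in $[-1,1]^3$ with the origin in its interior. Then $\varphi$ is affine on each simplex, and the question is whether it extends to a map $M_0\to\re^3\setminus\{0\}$.

\subsection{The construction}

Attach the collar $L_0\times[0,1]$ to $M_0$ along $L_0\times\{0\}$, and triangulate its prisms in the standard way, with no vertices other than those of $L_0\times\{0,1\}$. Call the resulting complex $M$, and let $L\triangleq L_0\times\{1\}$. Number the vertices by $[m]$, and realize $M$ in $\re^m$ with vertex $i$ at the unit vector $e_i$. We identify a simplex with its vertex set, and write $y(\sigma)\triangleq\sum_{i\in\sigma}y_i$.

For a vertex $i$ of $L$, let $a_i$ be the value of $\varphi$ at the corresponding vertex of $L_0$. For all other vertices let $a_i\triangleq0$. The linear map $\ell(y)\triangleq\sum_iy_ia_i$ restricts to a copy of $\varphi$ on $L$. With $\delta\triangleq1/(2m)$, define
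\begin{align*}
\Delta&\triangleq\{y\in\re^m_+\mid\|y\|_1\le1+\delta\},&
\Delta_0&\triangleq\{y\in\Delta\mid y(\sigma)\le1\text{ for all }\sigma\in M\},\\
Q&\triangleq\conv\big((\Delta_0\times\{0\})\cup\{(e_i,a_i)\mid i\in[m]\}\big),&
P(y)&\triangleq\{v\in\re^3\mid(y,v)\in Q\}.
\end{align*}
The multifunction $P$ has domain $\Delta_0$ and is continuous there. It satisfies $0\in P(y)$ for $y\in\Delta_0$, and $\ell(y)\in P(y)$ for $y\in M$. Every $v\in P(y)$ has the form $\sum_it_ia_i$ with $0\le t_i\le y_i$, so $\|v\|_\infty\le\|y\|_1$.

Player 1 chooses $(y,z)\in\re^m\times\re^3$ and player 2 chooses $u\in\re^3$, subject to
\begin{align*}
C^1&\triangleq\{(y,z)\mid y\ge0,\ \|y\|_1+\|z\|_\infty\le1+\delta\},& X^1(u)&\triangleq\{(y,z)\in C^1\mid z=u\},\\
C^2&\triangleq\{u\mid\|u\|_\infty\le1+\delta\},& X^2(y,z)&\triangleq z+P(y)\ \subseteq\ C^2 .
\end{align*}
This linear system is computable from $(M_0,L_0,\varphi)$. Player 1 always has a feasible strategy. A tuple $(y,z,u)\in C$ is feasible exactly when $z=u$ and $y\in\Delta_0$. We single out the objective
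\[
\theta_1^*\triangleq0,\qquad\theta_2^*\triangleq\|u-z-\ell(y)\|^2 .
\]
Informally, player 1 may copy player 2 while choosing $y$ just outside $\Delta_0$, near any point of $M$. A residual must then move player 2 away from $z$ in some direction. This direction varies continuously over $M$, and the objective prescribes it on $L$.

For $y\in\Delta$, let $\gamma(y)\triangleq\max\{1,\max_{\sigma\in M}y(\sigma)\}$ and $\wh y\triangleq y/\gamma(y)\in\Delta_0$. Since $\|y\|_1\ge\gamma(y)$ whenever $\gamma(y)>1$, we have
\begin{equation}\label{eq:bound}
\|v+(\gamma(y)-1)w\|_\infty\le\frac{\|y\|_1}{\gamma(y)}+\gamma(y)-1\le\|y\|_1
\qquad\text{for }v\in P(\wh y),\ \|w\|_\infty\le1 .
\end{equation}
Let $\Gamma\triangleq\{y\in\Delta\mid\max_\sigma y(\sigma)\ge1\}$ and $K_\sigma\triangleq\cone\{a_i\mid i\in\sigma\}$.

\begin{lemma}\label{lm:cones}
The following two statements hold.
\begin{enumerate}
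\item There is a continuous semialgebraic map $q:\Gamma\to M$ such that every $y\in\Gamma$ has a simplex $\sigma\in M$ with $q(y)\in\sigma$ and $P(\wh y)\subseteq K_\sigma$.
\item Suppose that $\varphi$ extends to a subcomplex $M'$ of $M_0$ containing $L_0$. Then there is a piecewise linear map $\Phi$ on the union of $M'$ and the collar such that $\|\Phi\|_\infty\le1$, and $-\Phi(\xi)\notin K_\sigma$ whenever $\xi$ is in the domain of $\Phi$ and $\xi\in\sigma\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\in\Gamma$, choose $\sigma$ with $\wh y(\sigma)=1$. Then $\wh y_i\le\delta$ for $i\notin\sigma$. So the vector with entries $\max\{\wh y_i-\delta,0\}$ is supported in $\sigma$, and its entries sum to at least $1-m\delta>0$. Normalize it to obtain $q(y)\in\sigma$; this definition does not depend on $\sigma$. Next, the inequality $y(\sigma)\le1$ is valid on $Q$, and it is strict at $(e_i,a_i)$ for $i\notin\sigma$. These generators therefore have zero weight in any representation of a point $(\wh y,v)\in Q$. Hence $v\in K_\sigma$.

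(b) On $M'$, take an extension with values in the sphere and interpolate it linearly on a subdivision fine enough that it remains nonzero. On the collar, compose $\varphi$ with the projection onto $L_0$. If $\sigma$ has no vertex in $L$, then $K_\sigma=\{0\}$ and the claim holds. Otherwise $\sigma$ lies in a prism $\tau\times[0,1]$. Then $\Phi(\xi)$ and all nonzero $a_i$ with $i\in\sigma$ belong to the convex set $\varphi(\tau)$, which misses the origin. So $-\Phi(\xi)\notin K_\sigma$.
\end{proof}

\subsection{Proof of undecidability}

\begin{proposition}\label{pr:equivalence}
For the system constructed above, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ extends to $M_0$.
\item There is a semialgebraic universally exact residual.
\item For some residual $r$ and some $\rho>0$, all equilibria of the NEP $(C;\theta^*+\rho r)$ are feasible.
\item There is a family $p$ as in Theorem~\ref{th:undecidable}(c).
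\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i), and take $\Phi$ from Lemma~\ref{lm:cones}(b) with $M'=M_0$. Let $Y\triangleq P$ on $\Delta_0$, and let
\[
Y(y)\triangleq P(\wh y)+(\gamma(y)-1)\,\Phi(q(y))\qquad\text{for }y\in\Delta\setminus\Delta_0 .
\]
This multifunction is continuous and semialgebraic. By Lemma~\ref{lm:cones}, $0\notin Y(y)$ for $y\notin\Delta_0$. Put $Y^1\triangleq X^1$ and $Y^2(y,z)\triangleq z+Y(y)$, which is a subset of $C^2$ by \eqref{eq:bound}. If $(y,z)\in Y^1(u)$ and $u\in Y^2(y,z)$, then $z=u$ and $0\in Y(y)$, so the tuple is feasible. Proposition~\ref{pr:extension} gives (ii). Clearly (ii) implies both (iii) and (iv).

For the converses, we show that each of (iii) and (iv) yields a continuous map $b:\Delta\to\re^3$ such that
\begin{equation}\label{eq:b}
b\ne0\ \text{ on }\Delta\setminus\Delta_0,\qquad\qquad\|b-\ell\|<\|\ell\|\ \text{ on }L .
\end{equation}
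This implies (i). Indeed, for $\lambda>1$ close to $1$ we have $\lambda M\subseteq\Delta\setminus\Delta_0$, so $y\mapsto b(\lambda y)$ is nowhere zero on $M$. By compactness, it still satisfies the strict inequality on $L$, so it is homotopic there to $\ell$ within $\re^3\setminus\{0\}$. Moving along the collar, we see that its restriction to $L_0$ is homotopic to $\varphi$. By Borsuk's theorem, $\varphi$ extends.

Assume (iii). Let $b(y)$ be the best response of player 2 to $(y,0)$ in the penalized game. It is unique and continuous in $y$, because $\theta_2^*$ is strictly convex in $u$. If $b(y)=0$, then $(y,0,0)$ is an equilibrium, since the penalized cost of player 1 is zero there. Hence $y\in\Delta_0$. For $y\in L$, both $\theta_2^*$ and $r_2$ vanish at $u=\ell(y)$, so $b(y)=\ell(y)\neq0$. This proves \eqref{eq:b}.

Assume (iv). For $\bar y\in\Delta$, consider the objective
\[
\theta_1=\kappa\big(\|y-\bar y\|^2+\|z\|^2\big),\qquad\theta_2=\kappa\,\theta_2^*,
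\]
where $\kappa>0$ is so small that $\Lip_\theta<1$ for every $\bar y$. In the NEP $(C;\theta+p)$, let $\zeta(\bar y)$ be the best response of player 1 to $u=0$, and let $b(\bar y)$ be the best response of player 2 to $\zeta(\bar y)$. Both are unique and continuous in $\bar y$. If $b(\bar y)=0$, then $(\zeta(\bar y),0)$ is an equilibrium of the NEP, and hence of the GNEP. This forces $\zeta(\bar y)=(\bar y,0)$ and $\bar y\in\Delta_0$.

Now let $\bar y\in L$. The feasible tuple $(\bar y,0,0)$ solves the GNEP with zero objective, so at this tuple each player minimizes his own $p_\nu$. Hence $\zeta(\bar y)=(\bar y,0)$. This tuple does not solve the GNEP with objective $\theta$, because $u=\ell(\bar y)$ is feasible and better for player 2. Therefore $b(\bar y)\neq0$, and $u=b(\bar y)$ gives a strictly smaller value of $\theta_2+p_2$ than $u=0$. As $u=0$ minimizes $p_2$, the value of $\theta_2$ must be strictly smaller. This is the inequality in \eqref{eq:b}.
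\end{proof}

The existence of equilibria involves only the three-dimensional part of the extension problem.

\begin{proposition}\label{pr:solvable}
Let $M'$ be the union of $L_0$ and the $3$-skeleton of $M_0$. If $\varphi$ extends to $M'$, then the system is solvable.
\end{proposition}

\begin{proof}
First let each $\theta_\nu$ be strictly convex in the player's own variable. In the GNEP, write the best response of player 1 to $u$ as $(y(u),u)$. Write the best response of player 2 to $(\wh y(u),u)$ as $u+\beta(u)$, so that $\beta(u)\in P(\wh y(u))$. These maps are continuous on $C^2$.

The compact set $E\triangleq\{u\in C^2\mid y(u)\in\Gamma\}$ has dimension at most three. So every map from a closed subset of a closed set $E'\subseteq E$ into a $3$-sphere extends over $E'$ \cite[Theorem~VI.4]{HW}. For each $4$-simplex $\tau$ of $M_0$ that is not in $L_0$, use this to replace $u\mapsto q(y(u))$ on the preimage of $\tau$ by a map into the boundary of $\tau$, leaving it unchanged on the preimage of that boundary. We obtain a continuous map $q'$ from $E$ to the union of $M'$ and the collar. Moreover, $q'(u)$ belongs to every simplex that contains $q(y(u))$.

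Take $\Phi$ from Lemma~\ref{lm:cones}(b), and consider
\[
u\ \mapsto\ u+\beta(u)+\big(\gamma(y(u))-1\big)\,\Phi(q'(u)),
\]
where the last term is zero outside $E$. This map is continuous, and it sends $C^2$ into itself by \eqref{eq:bound}. Let $u$ be a fixed point. If $\gamma(y(u))>1$, then $-\Phi(q'(u))$ is a positive multiple of $\beta(u)$, which contradicts Lemma~\ref{lm:cones}. Hence $y(u)\in\Delta_0$ and $\beta(u)=0$, so $(y(u),u,u)$ is an equilibrium.

For a general objective, add $\varepsilon\|x^\nu\|^2$ to $\theta_\nu$ and let $\varepsilon\downarrow0$. Any limit point of the resulting equilibria is an equilibrium, because each $X^\nu$ is continuous on its compact domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undecidable}]
Suppose that an algorithm answers one of the three questions correctly on all solvable systems. Given $(M_0,L_0,\varphi)$, first decide whether the restriction of $\varphi$ to the $3$-skeleton of $L_0$ extends over the $3$-skeleton of $M_0$. If it does not, then $\varphi$ does not extend. If it does, then the system constructed above is solvable by Proposition~\ref{pr:solvable}. Run the algorithm on this system, using $\theta^*$ in the case of question (a). A positive answer to (a) or (b) implies statement (iii) of Proposition~\ref{pr:equivalence}, and is implied by statement (ii). A positive answer to (c) is statement (iv). So in each case the algorithm decides whether $\varphi$ extends, contradicting \cite{CKMVW}.
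\end{proof}

Even when exact residuals exist, they can be extremely complicated. Say that a semialgebraic residual has {\sl size} at most $k$ if its graph is a Boolean combination of sign conditions on at most $k$ real polynomials of degree at most $k$.

\begin{corollary}
Among two-player linear systems that have a semialgebraic universally exact residual, the least size of such a residual is not bounded by any computable function of the input length.
\end{corollary}

\begin{proof}
For each $k$, the assertion that statement (iii) of Proposition~\ref{pr:equivalence} holds with a residual of size at most $k$ is a first-order sentence over $\re$, and is thus decidable. Given a computable bound, testing this sentence at the bound would decide statement (i).
\end{proof}

{\bf Conclusion.} Whether a GNEP can be exactly penalized is a topological question about the points at which players have no feasible strategy. For regular shared constraints, the answer does not depend on the objectives and is given by finitely many computable integers. For non-shared constraints, even linear ones, the question is undecidable. We have not determined whether Theorem~\ref{th:shared}(b) remains true when $n_{-\nu}\le2$ for some player, or what replaces it when (A2) fails. The residuals that it provides are not claimed to be efficiently computable, and reformulations with additional players, as in \cite{LSS}, lie outside the scope of both main theorems.

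\end{document}
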